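\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\hd}{\mathscr{H}^d}
\newcommand{\hdc}{\mathscr{H}^d_\infty}
\newcommand{\ve}{\epsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Tree}{\mathrm{Tree}}
\newcommand{\Thin}{\mathrm{Thin}}
\newcommand{\BWGL}{\mathrm{BWGL}}
\newcommand{\BAUP}{\mathrm{BAUP}}
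\newcommand{\LS}{\mathrm{LS}}
\newcommand{\WLD}{\mathrm{WLD}}

\begin{document}

\title[Multiscale comparisons without lower regularity]{Multiscale Geometric Comparisons without Lower Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azzam and Villa proved that, for a lower content regular set $E\subseteq\R^n$, the square sum $\beta_E(R)$ of the $\beta$-numbers below a surface cube $R$ is comparable to $\hd(R)+\BAUP(R)$. The last term counts the cubes near which $E$ is far from every union of $d$-planes. We prove that
\[
\beta_E(R)\lec \hd(R)+\BAUP(R)\sim\hd(R)+\BWGL(R)
\]
for every closed set in $\R^n$ and every compact subset of a Hilbert space. No regularity is assumed, and nothing depends on the ambient dimension. The approximation by planes can also be dropped: it is enough to count the balls in which $E$, seen at a fixed resolution, has less Hausdorff content than a $d$-dimensional disc. This answers a question of Azzam and Hyde on the weak lower density condition, and gives a dimension-free comparison for the Local Symmetry condition.

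The main step is a corona decomposition of an arbitrary set by Lipschitz graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A closed set $E\subseteq\R^n$ is \emph{Ahlfors $d$-regular} if $\hd(E\cap B(x,r))\sim r^d$ whenever $x\in E$ and $0<r<\diam E$. It is \emph{uniformly rectifiable} (UR) if, in addition, a fixed proportion of each such piece lies in a Lipschitz image of a $d$-dimensional ball of radius $r$, with a uniform Lipschitz constant. David and Semmes \cite{DS91,DS93} found many descriptions of these sets that share one form: the locations and scales at which some geometric property fails satisfy a Carleson packing condition. This paper is about what such criteria say when $E$ has no regularity at all.

Throughout, $d\geq1$ is an integer, $H$ is a real Hilbert space with $d<\dim H\leq\infty$, and $E\subseteq H$ is \emph{proper}, meaning that it meets each closed ball in a compact set. In $\R^n$ this says only that $E$ is closed. Let $\cD$ be the Christ-David cubes of $E$. A cube $Q$ has a side length $\ell(Q)$, a center $\zeta_Q$ and a ball $B_Q$, and consecutive side lengths have a fixed ratio $\rho$ (see Section \ref{s:cubes}). For a ball $B$ of radius $r_B$, put
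\[
d_B(E,F)=\frac1{r_B}\max\Big\{\sup_{y\in E\cap B}\dist(y,F),\ \sup_{y\in F\cap B}\dist(y,E)\Big\}.
\]
For $R\in\cD$, let $\BWGL(R,C_0,\ve)$ be the sum of $\ell(Q)^d$ over those $Q\subseteq R$ for which $d_{C_0B_Q}(E,P)\geq\ve$ for every $d$-plane $P$. Define $\BAUP(R,C_0,\ve)$ in the same way, with $P$ ranging over all unions of $d$-planes. The names refer to the \emph{bilateral weak geometric lemma} and to \emph{bilateral approximation by unions of planes}. Among Ahlfors regular sets in $\R^n$, a bound of the form $C(C_0,\ve)\ell(R)^d$ for either sum characterizes uniform rectifiability \cite{DS93}.

The model for results beyond Ahlfors regularity is the Traveling Salesman Theorem of Jones, Okikiolu and Schul \cite{Jon90,Oki92,Sch07}. Its higher dimensional version, due to Azzam and Schul \cite{AS18}, uses the numbers
\[
\beta^{d,p}_E(B)=\inf_P\Big(\frac1{r_B^d}\int_0^1\hdc\big(\{x\in E\cap B:\dist(x,P)>sr_B\}\big)s^{p-1}\,ds\Big)^{1/p},
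\]
where $P$ runs over $d$-planes, and their square sum
\[
\beta_{E,A,p}(R)=\ell(R)^d+\sum_{Q\subseteq R}\beta_E^{d,p}(AB_Q)^2\ell(Q)^d .
\]
Set $p(d)=2d/(d-2)$ if $d>2$, and $p(d)=\infty$ otherwise. The set $E$ is \emph{$(c,d)$-lower content regular} if $\hdc(E\cap B(x,r))\geq cr^d$ for $x\in E$ and $0<r<\diam E$. For such sets we only consider cubes with $\ell(R)\leq\diam E$. Azzam and Schul showed that $\beta_{E,A,p}(R)$ is then comparable to $\hd(R)+\BWGL(R,C_0,\ve)$ for $p<p(d)$ and suitable $C_0,\ve$. Hyde \cite{Hyd21} extended this to Hilbert space. We will quote one half of the result.

\begin{theorem}[{\cite{AS18}, \cite[Theorem 1.7]{Hyd21}}]\label{t:ASH}
There is a constant $A_0$ with the following property. If $E\subseteq H$ is $(c,d)$-lower content regular, $A\geq A_0$, $1\leq p<\infty$, $C_0>1$ and $\ve>0$, then
\[
\hd(R)+\BWGL(R,C_0,\ve)\lec_{d,c,A,p,C_0,\ve}\beta_{E,A,p}(R).
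\]
\end{theorem}

Azzam and Villa discovered that the BWGL can be exchanged for other criteria. Their main example is the following.

\begin{theorem}[{\cite[Theorem 1.4]{AV21}}]\label{t:AV}
Let $E\subseteq\R^n$ be $(c,d)$-lower content regular and $C_0>1$. If $\ve$ is small enough, depending on $n$, $c$ and $C_0$, then
\[
\hd(R)+\BAUP(R,C_0,\ve)\sim_{n,c,C_0,\ve}\beta_{E,3,2}(R).
\]
\end{theorem}

Their proof approximates $E$ by Ahlfors regular unions of faces of dyadic cubes, and applies the David-Semmes theory to these. Lower regularity and the finiteness of $n$ both enter this construction. The later Traveling Salesman estimates of Villa \cite{Vil19} for topologically stable surfaces, and of D\k{a}browski and Villa \cite{DV22} for sets with plenty of big projections, also concern lower regular sets in $\R^n$. Hyde \cite{Hyd20} treated general subsets of $\R^n$ with a modified $\beta$-number, but there the comparison is with a lower regular set containing $E$, and not with the measure and the bad cubes of $E$ itself.

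We remove both restrictions from Theorem \ref{t:AV}. At the same time we weaken its criterion to one in which planes do not appear.

\begin{definition}\label{d:thin}
Let $0<\ve<1$. A ball $B(x,t)$ with $x\in E$ is \emph{$\ve$-thin} if $E\cap B(x,t)$ has a cover by sets $U_i$ with
\[
\sum_i(\diam U_i+\ve t)^d<(2t)^d .
\]
A cube $Q$ is \emph{$\ve$-thin} if $\frac12B_Q$ contains an $\ve$-thin ball of radius at least $\rho\ell(Q)/4$. We write $\Thin(R,\ve)$ for the sum of $\ell(Q)^d$ over the $\ve$-thin cubes $Q\subseteq R$.
\end{definition}

The number $(2t)^d$ is the content of a $d$-dimensional disc of radius $t$. Thus a ball is not thin if $E$ comes close to every point of some such disc, whatever else $E$ contains. The condition only sees $E$ at resolution $\ve t$, so even a finite set can have many balls that are not thin. Our main result is the following.

\begin{theorem}\label{t:main}
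There is $\ve_0>0$, depending only on $d$, such that for every proper set $E\subseteq H$, every $R\in\cD$, and all $A,C_0\geq1$, $1\leq p<p(d)$ and $\delta>0$,
\[
\beta_{E,A,p}(R)+\BWGL(R,C_0,\delta)\lec_{d,A,p,C_0,\delta}\hd(R)+\Thin(R,\ve_0).
\]
\end{theorem}

The symbol $\ve_0$ keeps this meaning from now on. As a consequence we obtain a stronger form of Theorem \ref{t:AV}.

\begin{theorem}\label{t:baup}
Let $E\subseteq H$ be any proper set. Let $A\geq1$, $1\leq p<p(d)$, $C_0>1$ and $0<\ve\leq\rho\ve_0/(40C_0)$. Then for all $R\in\cD$,
\begin{align*}
\beta_{E,A,p}(R)&\lec\hd(R)+\BAUP(R,C_0,\ve)\\
&\sim\hd(R)+\BWGL(R,C_0,\ve)\sim\hd(R)+\Thin(R,\ve_0),
\end{align*}
with constants depending only on $d,A,p,C_0,\ve$. If $E$ is $(c,d)$-lower content regular and $A\geq A_0$, the first inequality can be reversed, with a constant that also depends on $c$.
\end{theorem}

Some hypothesis is needed for the reverse inequality, because content does not detect countable sets. For example, if $E=\eta\mathbb Z^{d+1}$ with $\eta$ small and $\ell(R)\sim1$, then $\beta_{E,A,p}(R)=\ell(R)^d$ while $\Thin(R,\ve_0)\gec1/\eta$.

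Azzam and Villa also treated the \emph{Local Symmetry} condition in $\R^n$ \cite[Theorem 1.5]{AV21}. Let $\LS(R,\ve)$ be the sum of $\ell(Q)^d$ over those $Q\subseteq R$ for which some $y,z\in E\cap B_Q$ satisfy $\dist(2y-z,E)\geq\ve\ell(Q)$. This condition does not mention $d$, and a single point satisfies it, so here we keep lower regularity. What we remove is the dependence on $n$.

\begin{theorem}\label{t:LS}
Let $E\subseteq H$ be proper and $(c,d)$-lower content regular, $A\geq A_0$ and $1\leq p<p(d)$. If $\ve$ is small enough, depending only on $c$ and $d$, then
\[
\hd(R)+\LS(R,\ve)\sim_{d,c,A,p,\ve}\beta_{E,A,p}(R).
\]
\end{theorem}

The closest precedent for Definition \ref{d:thin} is the \emph{weak lower density condition} of Azzam and Hyde \cite{AH22}. Let $\WLD(R,C_0,\ve)$ be the sum of $\ell(Q)^d$ over those $Q\subseteq R$ for which there are $y\in E\cap C_0B_Q$ and $0<t<C_0\ell(Q)$ with
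\[
\hdc(E\cap\overline B(y,t))<(2t)^d-\ve(2C_0\ell(Q))^d .
\]
They proved that an Ahlfors regular set in $\R^n$ is UR if these cubes are Carleson for every $\ve>0$, and they showed that the converse fails. At the end of their introduction they ask whether $\hd(R)+\BWGL(R)\lec\hd(R)+\WLD(R)$ holds for lower content regular sets. It does, and lower regularity is not needed.

\begin{theorem}\label{t:WLD}
Let $E\subseteq H$ be any proper set, $A,C_0\geq1$, $1\leq p<p(d)$ and $\delta>0$. If $\ve$ is small enough, depending only on $d$ and $C_0$, then
\[
\beta_{E,A,p}(R)+\BWGL(R,C_0,\delta)\lec_{d,A,p,C_0,\delta}\hd(R)+\WLD(R,C_0,\ve).
\]
\end{theorem}

Two special cases of Theorem \ref{t:main} are worth recording. The first applies, for instance, to sets satisfying only the half of Reifenberg's condition which asks that a disc through each point lie close to $E$. The second is a content criterion for uniform rectifiability which is necessary as well as sufficient.

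\begin{corollary}\label{c:cor}
\begin{enumerate}[(1)]
\item If $E\subseteq H$ is proper and has no $\ve_0$-thin ball of radius less than $r_0$, then $\hd(E\cap B(x,r))\gec_d r^d$ for all $x\in E$ and $r<r_0$.
\item An Ahlfors $d$-regular set $E\subseteq\R^n$ is UR if and only if $\Thin(R,\ve_0)\lec\ell(R)^d$ for all cubes with $\ell(R)\leq\diam E$. Here $\ve_0$ depends neither on $n$ nor on the regularity constant.
\end{enumerate}
\end{corollary}

We do not treat the Local Convexity and Generalized Weak Exterior Convexity conditions, which are also studied in \cite{AV21}.

All of these results rest on a corona decomposition. The one in \cite{AV21} approximates a lower regular set by Ahlfors regular sets. Ours applies to any set and produces Lipschitz graphs, at the price of the term $\Thin(R,\ve_0)$. By a \emph{tree} with top $S$ we mean a family of subcubes of $S$ which contains $S$ and, with each cube $Q$, every cube between $Q$ and $S$.

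\begin{mainlemma}
There is $\ve_0=\ve_0(d)>0$ such that, if $E\subseteq H$ is proper and $R\in\cD$, then the subcubes of $R$ can be partitioned into trees $\Tree(S)$, $S\in\Top$, with the following properties.
\begin{enumerate}[(1)]
\item The top cubes satisfy
\begin{equation}\label{e:packing}
\sum_{S\in\Top}\ell(S)^d\lec_d\hd(R)+\Thin(R,\ve_0).
\end{equation}
\item Unless $\Tree(S)=\{S\}$, there are a $d$-dimensional subspace $V$, with orthogonal projection $\pi$, and a $2$-Lipschitz map $f:V\to V^\perp$ such that, with
\[
\Delta(y)=\inf_{Q\in\Tree(S)}\big(\ell(Q)+|y-\pi\zeta_Q|\big),\qquad y\in V,
\]
the following hold:
\begin{enumerate}[(a)]
\item $|x-\pi x-f(\pi x)|\leq4\Delta(\pi x)$ for all $x\in E\cap2B_S$;
\item $\dist(y+f(y),E)\leq4\Delta(y)$ for all $y\in V$;
\item $|\pi\zeta_Q-\pi\zeta_{Q'}|\geq\ell(Q)/20$ for distinct $Q,Q'\in\Tree(S)$ of equal size.
\end{enumerate}
\end{enumerate}
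\end{mainlemma}

\subsection{Outline}
Section \ref{s:ML} proves the Main Lemma. The difficulty is \eqref{e:packing}, which requires lower bounds for measure that we have not assumed. A ball that is not thin passes such a bound from one scale to the next with a small loss, and these losses must not accumulate. We consider an almost smallest ball in which the bound fails, show that $E$ is flat there, and project onto the approximating plane. Wherever the flatness breaks down at a smaller scale, with relative error $h$, the projection gains an amount of mass that is a fixed power of $h$. A smooth decomposition adds up these gains while losing only a higher power of $h$, and this gives a contradiction.

Several ingredients come from earlier work. The reflection argument in Lemma \ref{l:flat} is a quantitative form of the one used by Marstrand \cite{Mar61} and Mattila \cite{Mat75} for sets of density one. Dimension-free versions of their theorem go back to Chleb\'ik (see \cite{PT92}), and the principle that a gap forces excess mass goes back to Besicovitch \cite{Bes38}. Using excess mass to obtain a packing estimate is an idea of Schul \cite{Sch07}, developed further in \cite{AH22}. The passage from symmetry to flatness, the Lipschitz stopping functions, and the construction of graphs from trees follow David and Semmes \cite{DS91}. The new points are the summation in Lemma \ref{l:plane} and the induction in Lemma \ref{l:lower}.

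Section \ref{s:general} deduces Theorem \ref{t:main} from the Main Lemma and Dorronsoro's theorem. Sections \ref{s:BAUP} and \ref{s:LS} contain the applications.

\section{Preliminaries}

\subsection{Notation}
The notation $a\lec b$ means $a\leq Cb$, and $a\sim b$ means $a\lec b\lec a$. Constants depend only on $d$ unless other parameters are indicated. Balls $B(x,r)$ are open. Hausdorff measure and content are defined with sums $\sum(\diam U_i)^d$. On a $d$-plane they coincide, by the isodiametric inequality, and give a ball of radius $r$ the measure $(2r)^d$. We normalize Lebesgue measure $dy$ on $d$-planes in the same way. We say that $E$ is \emph{$\sigma$-close to $P$ in $B$} if $r_Bd_B(E,P)\leq\sigma$.

\subsection{Christ-David cubes}\label{s:cubes}
We use the cubes of \cite{Chr90,HM12}; see \cite[Lemma 2.1]{Hyd21} for subsets of a Hilbert space. There are absolute constants $\rho,c_0\in(0,1/100)$ with the following property. Given nested maximal $\rho^k$-separated sets $X_k\subseteq E$, there are families $\cD_k$ of subsets $Q$ of $E$, indexed by their centers $\zeta_Q\in X_k$, such that, with $\ell(Q)=5\rho^k$ and $B_Q=B(\zeta_Q,\ell(Q))$:
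\begin{enumerate}[(1)]
\item the cubes of $\cD_k$ are disjoint, and each lies in a cube of $\cD_{k-1}$;
\item $E\cap c_0B_Q\subseteq Q\subseteq B_Q$.
\end{enumerate}
We put $\cD=\bigcup_k\cD_k$. Cubes of different generations are regarded as distinct, and $Q\subseteq R$ includes the requirement $\ell(Q)\leq\ell(R)$.

\subsection{Thin balls}
An $\ve$-thin ball is also $\ve'$-thin for $\ve'<\ve$. Let $L=4/\rho$. If $B(x,t)$ is $\ve$-thin, the maximality of the nets gives a cube $Q$ with
\begin{equation}\label{e:thincube}
4t\leq\ell(Q)<Lt,\qquad|x-\zeta_Q|\leq\ell(Q)/5,
\end{equation}
and this cube is $\ve$-thin.

\begin{lemma}\label{l:disc}
Let $x\in E$ and let $W$ be a $d$-dimensional subspace. If $\dist(x+w,E)\leq\ve t/5$ for all $w\in W\cap B(0,t)$, then $B(x,t)$ is not $\ve$-thin.
\end{lemma}

\begin{proof}
Put $\eta=\ve/5$. Let the sets $U_i$ cover $E\cap B(x,t)$; we may assume that $\diam U_i\leq2t$. Their closed $\eta t$-neighborhoods cover a $d$-dimensional disc of radius $(1-\eta)t$, so $\sum(\diam U_i+2\eta t)^d\geq(2(1-\eta)t)^d$. It remains to note that $\diam U_i+2\eta t\leq(1-\eta)(\diam U_i+\ve t)$.
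\end{proof}

\subsection{Approximately symmetric sets}

\begin{lemma}\label{l:sym}
Suppose that $0\in E$ and that $\dist(2y-z,E)\leq\xi$ for all $y,z\in E\cap B(0,1)$.
\begin{enumerate}[(1)]
\item If $y,e\in E$ and $|y|+2|e|+\xi<1$, then $\dist(y\pm2e,E)\leq2\xi$.
\item Let $0<\eta<1$, let $\xi>0$ be small enough depending on $d$ and $\eta$, and put $s=\sqrt\xi$. Suppose that $E\cap B(0,s)$ is not contained in the $\eta s$-neighborhood of any $(d-1)$-dimensional subspace. Then there is a $d$-dimensional subspace $W$ such that
\[
\dist(y+w,E)\lec_{\eta}\sqrt\xi\quad\text{whenever }y\in E,\ w\in W,\ y,y+w\in B(0,1/2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), reflect $y$ through $0$ and through $e$, in one order or the other, moving to a nearest point of $E$ after each reflection.

For (2), choose successively $e_1,\dots,e_d\in E\cap B(0,s)$ so that $e_i$ is at distance at least $\eta s$ from the span of the previous vectors. Let $W$ be their span. Given $y$ and $w$, write $w=2\sum\alpha_i\tilde e_i$ with $\tilde e_i=\pm e_i$ and $\alpha_i\geq0$. Then $\sum\alpha_i\lec_\eta1/s$. As $u$ runs through $[0,1]$, the points $y+2\sum\lfloor u\alpha_i\rfloor\tilde e_i$ determine a path with at most $\sum\alpha_i$ steps of the form $2\tilde e_i$. This path stays within $2ds$ of the segment $[y,y+w]$ and ends within $2ds$ of $y+w$. Apply (1) at each step. The accumulated error is at most $2\xi\sum\alpha_i\lec_\eta s$, so for small $\xi$ the hypothesis of (1) holds along the whole path.
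\end{proof}

\section{Proof of the Main Lemma}\label{s:ML}

\subsection{Trees}\label{s:trees}
Given a $d$-dimensional subspace $V$, call a cube $Q$ \emph{$(\sigma,V)$-flat} if
\[
\dist(x-\zeta_Q,V)\leq\sigma\ell(Q)\quad\text{for all }x\in E\cap5B_Q .
\]
Let $\theta=\rho/20$, and start by placing $R$ in $\Top$. Suppose that $S\in\Top$. If $S$ is $(\theta/20,V)$-flat for some $V$, fix such a subspace $V_S$. Then let $\Tree(S)$ consist of those $Q\subseteq S$ such that every cube $Q'$ with $Q\subseteq Q'\subseteq S$ is $(\theta,V_S)$-flat. If there is no such $V$, let $\Tree(S)=\{S\}$. In both cases add to $\Top$ the maximal subcubes of $S$ that are not in $\Tree(S)$, and repeat. This partitions the subcubes of $R$ into trees. The next four subsections prove \eqref{e:packing}, and the last one proves part (2).

\subsection{Balls of almost minimal mass}
In this subsection $\mu$ is a finite Borel measure carried by $E$, and $0<\lambda<1/10$.

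\begin{definition}
A pair $(x,t)\in E\times(0,\infty)$ is \emph{$\lambda$-regular} for $\mu$ if, whenever $y\in E$, $s\geq\lambda t$ and $|y-x|+s\leq(1-\lambda)t$, the ball $B(y,s)$ is not $\lambda$-thin and $\mu(B(y,s))\geq(2s)^d$.
\end{definition}

We first show that if such a ball has almost no mass to spare, then neither has any subset of it.

\begin{lemma}\label{l:excess}
Let $0<\gamma<1$, and let $\lambda$ be small enough depending on $d$ and $\gamma$. Suppose that $(x,t)$ is $\lambda$-regular and
\begin{equation}\label{e:minimal}
\mu(B(x,t))\leq(2t)^d+\gamma t^d .
\end{equation}
Then $\mu(U)\leq(\diam U)^d+2\gamma t^d$ for every Borel set $U\subseteq B(x,t)$.
\end{lemma}

\begin{proof}
Assume $x=0$ and $t=1$. Let $n$ be a large integer, put $s_i=n^{-i}$, and suppose that $\lambda\leq s_{n+1}$. Let
\[
G_1=\{y\in E\cap B(0,1-2s_1):\dist(y,U)\geq s_1\}.
\]
For $i=1,\dots,n$, let $Y_i$ be a maximal $2s_i$-separated subset of $G_i$, and let
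\[
G_{i+1}=G_i\setminus\bigcup_{y\in Y_i}B(y,s_i+s_{i+1}).
\]
The balls $B(y,s_i)$, for $y\in Y_i$ and $1\leq i\leq n$, are disjoint from one another and from $U$. By regularity, the numbers $m_i=(2s_i)^d\#Y_i$ therefore satisfy
\[
\sum_{i=1}^nm_i\leq2^d+\gamma-\mu(U).
\]
In particular, $m_j\leq2^{d+1}/n$ for some $j$.

Now $E\cap B(0,1-2s_1)$ is covered by the $s_1$-neighborhood of $U$, the balls $B(y,s_i+s_{i+1})$ with $y\in Y_i$ and $i<j$, and the balls $B(y,2s_j)$ with $y\in Y_j$. Since $B(0,1-2s_1)$ is not $\lambda$-thin,
\begin{align*}
(2-4/n)^d&\leq(\diam U+3/n)^d+(1+2/n)^d\sum_{i<j}m_i+3^dm_j\\
&\leq(\diam U)^d+2^d+\gamma-\mu(U)+C/n .
\end{align*}
The lemma follows once $n$ is a large multiple of $1/\gamma$.
\end{proof}

Such a ball is also flat. It will be essential that the error is a power of $\gamma$.

\begin{lemma}\label{l:flat}
There are $c_1\in(0,1/100)$ and $C_1$, depending only on $d$, with the following property. Let $\gamma$ be small enough depending on $d$, and let $\lambda$ be small enough depending on $d$ and $\gamma$. If $(x,t)$ is $\lambda$-regular and \eqref{e:minimal} holds, then there is a $d$-dimensional subspace $W$ such that $E$ is $C_1\gamma^{1/(4d)}t$-close to $x+W$ in $B(x,c_1t)$.
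\end{lemma}

\begin{proof}
Assume $x=0$ and $t=4$. Let $y,z\in E\cap B(0,1)$ be distinct, and put
\[
r=|y-z|,\qquad\xi'=\dist(2y-z,E)\leq r,\qquad s=\frac{(\xi')^2}{12r}.
\]
For $v\in E\cap B(y,r)$, the parallelogram law gives
\[
|v-z|^2=2|v-y|^2+2r^2-|v-(2y-z)|^2\leq4r^2-(\xi')^2,
\]
so $|v-z|\leq2r-3s$. Hence $U=E\cap(B(y,r-s)\cup B(z,s))$ has diameter at most $2(r-s)$. The two balls are disjoint. If $s\geq4\lambda$, then regularity and Lemma \ref{l:excess} yield
\[
(2(r-s))^d+(2s)^d\leq\mu(U)\leq(2(r-s))^d+2\cdot4^d\gamma .
\]
So $s\leq4\gamma^{1/d}$, and this is also true if $s<4\lambda$. Thus the standing hypothesis of Lemma \ref{l:sym} holds with $\xi=10\gamma^{1/(2d)}$.

Suppose that $E\cap B(0,\sqrt\xi)$ lies in the $\eta\sqrt\xi$-neighborhood of a $(d-1)$-dimensional subspace. Then it is covered by $C\eta^{1-d}$ sets of diameter at most $4\eta\sqrt\xi$, and Lemma \ref{l:excess} gives
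\[
\xi^{d/2}\leq\mu(B(0,\sqrt\xi))\lec\eta\,\xi^{d/2}+\eta^{1-d}\gamma .
\]
Since $\xi^{d/2}\sim\gamma^{1/4}$, this is false if $\eta=\eta(d)$ is small and $\gamma$ is small enough. Lemma \ref{l:sym}(2) now provides $W$ and $\sigma=C\sqrt\xi\geq\sqrt\xi$ such that
\begin{equation}\label{e:translate}
\dist(y+w,E)\leq\sigma\quad\text{if }y\in E,\ w\in W,\ y,y+w\in B(0,1/2).
\end{equation}
With $y=0$, this is one half of the conclusion.

For the other half, suppose that $y\in E\cap B(0,4c_1)$ and $b:=\dist(y,W)\geq8\sigma$. By \eqref{e:translate} there is $e\in E$ within $\sigma$ of the projection of $y$ onto $W^\perp$. Then $|e|\leq2b$ and $\dist(e,W)\geq b/2$. For integers $0\leq n\leq1/(40b)$, Lemma \ref{l:sym}(1) gives
\[
\dist(2ne,E)\leq2n\xi\leq\xi/b\leq\sigma .
\]
Let $w$ run over a $b$-separated subset of $W\cap B(0,1/10)$ with $\gec b^{-d}$ elements. The points $2ne+w$ are $b$-separated, there are $\gec b^{-d-1}$ of them, and by \eqref{e:translate} each is within $2\sigma\leq b/4$ of $E$. We obtain $\gec b^{-d-1}$ disjoint balls of radius $b/4$ centered on $E\cap B(0,1)$. By regularity, $\mu(B(0,4))\gec1/b\gec1/c_1$. This contradicts \eqref{e:minimal} if $c_1$ is small enough.
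\end{proof}

\subsection{Smoothing}
Let $t_j=2^{-j}$ for $j\geq0$. Fix a smooth, radially nonincreasing function $\phi\geq0$ on $\R^d$ with integral one and with support equal to $\overline B(0,1/2)$. Put
\[
\phi_j(y)=t_j^{-d}\phi(y/t_j),\qquad\Phi=\phi_0*\phi_1*\phi_2*\cdots,\qquad\Phi_j(y)=t_j^{-d}\Phi(y/t_j).
\]
Then $\Phi$ is smooth, has integral one, has support $\overline B(0,1)$, and satisfies
\begin{equation}\label{e:refine}
\Phi_j=\phi_j*\Phi_{j+1}.
\end{equation}
Convolution preserves the class of radially nonincreasing functions, so $\Phi$ belongs to this class. We write $\Phi(r)$ for its profile.

The profile is strictly decreasing on $[0,1]$. Indeed, $\phi$ and $\Phi_1$ are positive superpositions of indicators of balls $B(0,a)$, and both give positive weight to the radii in any neighborhood of $1/2$. The convolution of the indicators of $B(0,a)$ and $B(0,b)$ is strictly decreasing for $|a-b|<r<a+b$, and the claim follows from \eqref{e:refine}.

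Set
\[
M=8d+2,\qquad N=M+d+1,\qquad c_2=c_1/4 .
\]
The next lemma says that a departure from a prescribed plane produces excess mass in the projection onto that plane.

\begin{lemma}\label{l:gain}
Let $h$ be small enough depending on $d$, and let $\lambda$ be small enough depending on $d$ and $h$. Let $V\cong\R^d$ be a subspace with orthogonal projection $\pi$. Suppose that $(x,2t_j)$ is $\lambda$-regular for $\mu$, and that $\nu$ is a finite measure on $V$ with $\nu\geq\pi_\#(\mu|_{B(x,2t_j)})$. Then:
\begin{enumerate}[(1)]
\item $\nu*\Phi_j(\pi x)\geq1-h^N$;
\item if $E$ is not $ht_j$-close to $x+V$ in $B(x,c_2t_j)$, then $\nu*\Phi_j(\pi x)\geq1+h^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $x=0$ and $j=0$. We have
\begin{equation}\label{e:layer}
\nu*\Phi(0)-1=\int_0^1\big(\nu(B(0,r))-(2r)^d\big)|\Phi'(r)|\,dr ,
\end{equation}
and $\nu(B(0,r))\geq\mu(B(0,r))\geq(2r)^d$ for $2\lambda\leq r\leq1$. So \eqref{e:layer} is at least $-C\lambda^d$, which gives (1).

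For (2), put $\gamma=h^{8d+1}$. Since $\Phi$ is strictly decreasing, it suffices to prove that $\nu(B(0,r))-(2r)^d\gec\gamma$ either for all $r\in[1/2,1]$ or for all $r\in[c_2/2,c_2]$. We may therefore assume that $\mu(B(0,r))\leq(2r)^d+\gamma r^d$ for some $r\in[1/2,1]$. The pair $(0,r)$ is $4\lambda$-regular. By Lemma \ref{l:flat}, $E$ is $\sigma$-close to a $d$-dimensional subspace $W$ in $B(0,2c_2)$, where
\[
\sigma=C_1h^{2+1/(4d)}\leq c_2h^2/32 .
\]
Let $\alpha$ be the largest distance from a unit vector of $W$ to $V$. As the dimensions are equal, $\alpha$ is unchanged when $V$ and $W$ are swapped. Hence $E$ is $(\sigma+c_2\alpha)$-close to $V$ in $B(0,c_2)$, and our hypothesis forces $\alpha\geq h$. So there is a unit vector $e\in W$ with $|\pi e|\leq1-h^2/2$.

Given $r\in[c_2/2,c_2]$, let $s=h^2r/16\geq\sigma$, and choose $y\in E$ within $s$ of $(r+2s)e$. Then $B(y,s)$ is disjoint from $B(0,r)$, and
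\[
|\pi y|+s\leq(r+2s)(1-h^2/2)+2s\leq r .
\]
Both balls project into $B(0,r)$, so $\nu(B(0,r))\geq(2r)^d+(2s)^d$. As $s^d\gec h^{2d}\geq\gamma$, we are done.
\end{proof}

Lemma \ref{l:gain} gives information only at points of $\pi(E)$, and we need to integrate it. The following elementary estimate does this with an error of high order.

\begin{lemma}\label{l:sample}
There is $\eta\in(0,1)$, depending only on $d$, with the following property. Let $I\subseteq\R^d$ be a closed cube of side $\ell$, and let $G\subseteq3I$ come within $\eta\ell$ of every point of $I$. If $g\in C^N(3I)$ and $g\geq0$ on $G$, then
\[
\int_Ig\,dy\geq c\,\ell^d\sup_Gg-C\ell^{d+N}\sup_{3I}|D^Ng| .
\]
\end{lemma}

\begin{proof}
Assume $\ell=1$. Adding a constant to a Taylor polynomial, we find a polynomial $P$ of degree less than $N$ with $0\leq P-g\leq C\sup_{3I}|D^Ng|$ on $3I$. Let $b=\sup_{3I}|P|$, so that $b\geq\sup_Gg$. By the equivalence of norms on polynomials, $\int_I|P|\geq c'b$ and $|\nabla P|\leq C'b$ on $3I$. Since $P\geq0$ on $G$, we have $P\geq-C'\eta b$ on $I$. Therefore $\int_IP\geq(c'-C''\eta)b\geq c'b/2$ for small $\eta$.
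\end{proof}

Fix a smooth, radially nonincreasing function $\psi$ with $\psi=1$ on $\overline B(0,20)$ and $\psi=0$ outside $B(0,30)$. Let $\Psi=\psi*\Phi$. Given sets $Z_j\subseteq\R^d$, $j\geq0$, define
\begin{equation}\label{e:tau}
\tau(y)=\sup_{j\geq0}\ \sup_{z\in Z_j}\Big(t_j-\frac{|y-z|}{10}\Big)_+ ,
\end{equation}
where an empty supremum is zero. This function is $\frac1{10}$-Lipschitz, $0\leq\tau\leq1$, and $\tau\geq t_j$ on $Z_j$.

\begin{lemma}\label{l:plane}
Let $h$ be small enough depending on $d$. Let $\nu$ be a finite measure on $\R^d$, let $F\subseteq\R^d$ be compact, and let $Z_j\subseteq F$. Suppose that for all $y\in B(0,100)$ and $j\geq0$:
\begin{enumerate}[(a)]
\item $\tau(y)>0$ and $\dist(y,F)\leq4h\tau(y)$;
\item if $y\in F$ and $\tau(y)\leq2t_j$, then $\nu*\Phi_j(y)\geq1-h^N$;
\item if $y\in Z_j$ and $\tau(y)\leq2t_j$, then $\nu*\Phi_j(y)\geq1+h^M$.
\end{enumerate}
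Then
\[
\int\Psi\,d\nu\geq\int\Psi\,dy+ch^{N-1}-Ch^N\big(1+\nu(\R^d)\big).
\]
\end{lemma}

\begin{proof}
We first decompose $\Psi$. Choose smooth functions $0\leq\chi_j\leq1$ with $\chi_j=1$ on $\{\tau\geq0.9t_j\}$, $\chi_j=0$ on $\{\tau\leq0.7t_j\}$, and $|D^k\chi_j|\lec t_j^{-k}$ for $k\leq N$. Starting from $\psi_0=\psi$, define
\[
w_j=\chi_j\psi_j,\qquad\psi_{j+1}=\phi_j*(\psi_j-w_j).
\]
Then $0\leq\psi_j\leq1$, and $|D^kw_j|\lec t_j^{-k}$ for $k\leq N$. Also $\psi_j$ is supported in $\overline B(0,31)\cap\{\tau\leq1.9t_j\}$. Hence
\begin{equation}\label{e:sptw}
\spt w_j\subseteq\overline B(0,31)\cap\{0.7t_j\leq\tau\leq1.9t_j\}.
\end{equation}
As $\tau$ has a positive minimum on $\overline B(0,31)$, we have $\psi_j=0$ for large $j$. By \eqref{e:refine}, $\psi_j*\Phi_j=w_j*\Phi_j+\psi_{j+1}*\Phi_{j+1}$, so $\Psi=\sum_jw_j*\Phi_j$. Setting $g_j=w_j\cdot(\nu*\Phi_j-1+h^N)$, we get
\begin{equation}\label{e:identity}
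\int\Psi\,d\nu-\int\Psi\,dy=\sum_j\int g_j\,dy-h^N\int\Psi\,dy .
\end{equation}

Next we locate the gain. Call a pair $(z,j)$ \emph{fresh} if $z\in Z_j\cap B(0,11)$ and $\tau(z)\leq1.2t_j$. Given $y\in B(0,1)$, choose $j$ and $z\in Z_j$ with $t_j-|y-z|/10>0.9\tau(y)$. Then $|y-z|<10t_j$ and
\[
\tau(z)\leq\tau(y)+|y-z|/10<t_j+0.1\tau(y)<1.2t_j ,
\]
so $(z,j)$ is fresh. Thus the balls $B(z,10t_j)$ of the fresh pairs cover $B(0,1)$. The $5r$-covering lemma gives a family $\mathscr F$ of fresh pairs whose balls are disjoint and for which $\sum_{(z,j)\in\mathscr F}t_j^d\gec1$.

If $(z,j)$ is fresh and $i<j$, then $\tau\leq1.2t_j+0.1t_i\leq0.7t_i$ on $\overline B(z,t_i)$, so $\chi_i$ vanishes there. By induction, $\psi_i=1$ on $\overline B(z,t_i)$ for all $i\leq j$. Also $\chi_j(z)=1$. Therefore $w_j(z)=1$, and (c) gives $g_j(z)\geq h^M$.

Finally we integrate. Tile $\R^d$ by cubes $I$ of side $\ell_j=8ht_j/\eta$, with $\eta$ from Lemma \ref{l:sample}, and keep those that meet $\spt w_j$. For small $h$ we have $\diam3I\leq t_j$, so $0.6t_j\leq\tau\leq2t_j$ on $3I$ by \eqref{e:sptw}. By (a) and (b), Lemma \ref{l:sample} applies to $g_j$ with $G=F\cap3I$. For every $y\in I$,
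\[
\sup_{3I}|D^Ng_j|\lec t_j^{-N}\big(1+t_j^{-d}\nu(B(y,3t_j))\big).
\]
Average this over $y\in I$, sum over $I$, and use Fubini's theorem. The error terms in Lemma \ref{l:sample} then add up to at most
\[
Ch^N\big(\hd(\Omega_j)+\nu(\Omega_j)\big),\qquad\Omega_j=B(0,40)\cap\{0.3t_j\leq\tau\leq2.3t_j\}.
\]
The sets $\Omega_j$ have bounded overlap. The main terms in Lemma \ref{l:sample} are nonnegative, and distinct pairs of $\mathscr F$ with the same $j$ lie in different cubes $I$. So
\[
\sum_j\int g_j\,dy\geq c\sum_{(z,j)\in\mathscr F}(ht_j)^dh^M-Ch^N\big(1+\nu(\R^d)\big).
\]
Since $M+d=N-1$, the lemma follows from \eqref{e:identity}.
\end{proof}

\subsection{A lower bound for damped measures}
We now fix the remaining constants, all of which depend only on $d$. Let $T=200/c_1$. In order, choose
\begin{itemize}
\item $h$ small, and $\gamma_0=h^{4dN}$;
\item $\lambda$ small depending on $h$, so that Lemma \ref{l:gain} holds and Lemmas \ref{l:excess} and \ref{l:flat} hold with $\gamma=\gamma_0$; set $\ve_0=\lambda$;
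\item an integer $m$ which is a large multiple of $\log(1/\lambda)$;
\item $\kappa>0$ such that $(1-\kappa)^{-m}\leq1+2^{-d}\gamma_0$;
\item $K$ such that $K\lambda^{3d}>2(2T)^d$ and $\Phi(0)K\lambda^{3d}\geq2^{d+2}$.
\end{itemize}
Below, ``thin'' means $\lambda$-thin. We may assume that the right side of \eqref{e:packing} is finite.

Fix $\ell_0>0$. Cover $R$ by countably many open balls $B(x_a,r_a)$ with
\begin{equation}\label{e:terminal}
x_a\in R,\qquad r_a<\frac{\lambda c_0\ell_0}{2L},\qquad\sum r_a^d\leq\hd(R)+\ell_0^d .
\end{equation}
We call the indices $a$ of these balls \emph{terminal atoms}. To each thin cube $Q\subseteq R$ we associate a further atom $a$, with $x_a=\zeta_Q$ and $r_a=\ell(Q)$. Summing over the atoms of both kinds,
\begin{equation}\label{e:total}
\sum_ar_a^d\leq\hd(R)+\Thin(R,\ve_0)+\ell_0^d .
\end{equation}
For $t>0$, define
\begin{gather*}
n(a,t)=\#\{S\in\Top:x_a\in S,\ r_a<\ell(S)\leq t\},\\
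\mu_t=K\sum_a(1-\kappa)^{n(a,t)}r_a^d\,\delta_{x_a}.
\end{gather*}
The measures $\mu_t$ decrease as $t$ increases, since an atom loses a fixed fraction of its mass in each top cube that it passes. We will show that enough mass always remains.

A pair $(x,t)\in E\times(0,\infty)$ is \emph{interior} if $Lt\leq\ell(R)$ and $E\cap B(x,Lt)\subseteq R$. If $(x,t)$ is interior, $y\in E$ and $|y-x|+s\leq t$, then $(y,s)$ is interior too. An atom $a$ \emph{shields} $(x,t)$ if
\[
r_a\geq\lambda t,\qquad|x-x_a|\leq t+r_a,\qquad\text{and either $a$ is terminal or }r_a\leq Lt .
\]
If $(x,t)$ is interior and $B(x,t)$ is thin, then the cube in \eqref{e:thincube} is a subcube of $R$, and its atom shields $(x,t)$. So an unshielded interior pair never gives a thin ball.

\begin{lemma}\label{l:lower}
If $(x,t)$ is interior and unshielded, then $\mu_t(B(x,t))\geq(2t)^d$.
\end{lemma}

\begin{proof}
Suppose that $(x^*,t^*)$ is a counterexample. The compact set $E\cap\overline B(x^*,t^*)$ is covered by finitely many terminal balls. Hence the radii of the counterexamples $(y,s)$ with $|y-x^*|+s\leq t^*$ have a positive infimum. Choose one of them whose radius, multiplied by $1-\lambda$, is less than this infimum. After a translation and a dilation, it is the pair $(0,T)$. Call $(y,s)$ \emph{inner} if $y\in E$ and $|y|+s\leq(1-\lambda)T$. Then
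\begin{equation}\label{e:IH}
\text{if $(y,s)$ is inner and unshielded, $B(y,s)$ is not thin and $\mu_s(B(y,s))\geq(2s)^d$.}
\end{equation}
We will work with the single measure $\mu=(1-\kappa)^{-m}\mu_T$. By the choice of $\kappa$,
\begin{equation}\label{e:topmass}
\mu(B(0,T))\leq(2T)^d+\gamma_0T^d .
\end{equation}

\medskip\noindent\textbf{Step 1: the top ball is flat.}
Every atom with $x_a\in B(0,T)$ has $r_a\leq\lambda^3$. Otherwise $n(a,T)\leq m$, and then $\mu_T(\{x_a\})\geq K\lambda^{3d}/2>(2T)^d$, which is impossible.

Suppose that $a$ shields an inner pair. If $r_a\geq\lambda T$, it would also shield $(0,T)$. So $r_a<\lambda T$, and hence $x_a\in B(0,T)$. This shows that
\begin{equation}\label{e:smallatoms}
r_a\leq\lambda^3\quad\text{if $x_a\in B(0,T)$ or if $a$ shields an inner pair.}
\end{equation}
In particular, inner pairs with $s\geq\lambda T$ are unshielded. For such $s$ we have $\mu\geq\mu_s$, by the choice of $m$. So \eqref{e:IH} shows that $(0,T)$ is $\lambda$-regular for $\mu$. By \eqref{e:topmass} and Lemma \ref{l:flat}, there is a $d$-dimensional subspace $V$ such that
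\begin{equation}\label{e:topflat}
E\text{ is $Ch^N$-close to $V$ in }B(0,200),
\end{equation}
and we may assume that $Ch^N\leq h$. Let $\pi$ be the orthogonal projection onto $V\cong\R^d$, and put
\[
\nu=\pi_\#(\mu|_{B(0,200)}),\qquad E_0=E\cap\overline B(0,150),\qquad F=\pi(E_0).
\]
By \eqref{e:topflat}, the part of $E\cap B(0,200)$ that projects into $B(0,r)$ has diameter at most $2r+Ch^N$. So Lemma \ref{l:excess} gives $\nu(B(0,r))\leq(2r)^d+Ch^N$ for $r\leq40$. As $\Psi$ is radially nonincreasing,
\begin{equation}\label{e:upper}
\int\Psi\,d\nu\leq\int\Psi\,dy+Ch^N .
\end{equation}

We will contradict this with Lemma \ref{l:plane}. Let $Z_j$ be the set of points $\pi x$, where $x\in E_0$ satisfies at least one of the following:
\begin{enumerate}[(S1)]
\item $E$ is not $ht_j$-close to $x+V$ in $B(x,c_2t_j)$;
\item $x=x_a$ for an atom with $\lambda^3t_j/2<r_a\leq\lambda^3t_j$.
\end{enumerate}
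Define $\tau$ by \eqref{e:tau}. By \eqref{e:smallatoms}, every atom located in $E_0$ satisfies (S2) for some $j\geq0$.

\medskip\noindent\textbf{Step 2: hypothesis (a).}
Let $y\in V\cap B(0,100)$. By \eqref{e:topflat}, there is $x\in E_0$ with $|y-\pi x|\leq2ht_0$. Suppose inductively that $x\in E_0$ and $|y-\pi x|\leq2ht_i$, and that $t_i\geq2\tau(y)$. Then $\tau(\pi x)<t_i$, so $\pi x\notin Z_i$, and (S1) fails for $x$ and $i$. Thus some $x'\in E$ lies within $ht_i$ of the point $x+(y-\pi x)$ of $x+V$. We have $|y-\pi x'|\leq2ht_{i+1}$. Also $x'\in E_0$, since $|x|\leq101$ by \eqref{e:topflat}. Continuing for as long as $t_i\geq2\tau(y)$, we obtain $\dist(y,F)\leq4h\tau(y)$.

If $\tau(y)=0$, then $y=\pi x$ for some $x\in E_0$, and $|x|\leq101$. This point lies in a terminal ball $B(x_a,r_a)$, and $a$ shields $(x,s)$ for all small $s$. So $r_a\leq\lambda^3$ and $x_a\in E_0$. Then $\pi x_a\in Z_i$ for some $i$ with $t_i\geq r_a/\lambda^3$, which gives $\tau(y)\geq t_i-r_a/10>0$. This contradiction proves (a).

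\medskip\noindent\textbf{Step 3: little damping occurs above the scale $\tau$.}
In this step and the next, let $x\in E_0$ and $j\geq0$ satisfy $|\pi x|<100$ and $\tau(\pi x)\leq2t_j$. We claim that
\begin{equation}\label{e:undamped}
\mu\geq\mu_{\lambda t_j}\quad\text{on }B(x,2t_j).
\end{equation}
Let $x_a\in B(x,2t_j)$. We must show that at most $m$ top cubes $S\ni x_a$ have $\lambda t_j<\ell(S)\leq T$. Say that a cube $Q\ni x_a$ is \emph{in range} if $c_2t_j\leq\ell(Q)\leq c_2/12$. Only $O(\log(1/\lambda))$ generations with side length in $(\lambda t_j,T]$ fall outside this interval. So it is enough to show that at most one top cube is in range.

We have $x_a\in E_0$ and $\tau(\pi x_a)<4t_j$. Hence (S1) fails for $x_a$ and every $i\leq j-2$. If $Q$ is in range, choose $i$ with $6\ell(Q)\leq c_2t_i<12\ell(Q)$. Then $0\leq i\leq j-2$ and $5B_Q\subseteq B(x_a,c_2t_i)$. With $h'=24h/c_2$, it follows that
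\begin{itemize}
\item $Q$ is $(h',V)$-flat;
\item for each unit vector $e\in V$, the point $\zeta_Q+\ell(Q)e$ is within $h'\ell(Q)$ of $E$.
\end{itemize}
Now let $S$ be a top cube in range. As $h'\leq\theta/20$, the first property shows that $V_S$ is defined. The second gives $\dist(e,V_S)\leq\theta/20+h'$ for all unit vectors $e\in V$. So every $Q\subseteq S$ in range is $(\sigma,V_S)$-flat with
\[
\sigma=h'+5(\theta/20+h')\leq\theta .
\]
All these cubes therefore belong to $\Tree(S)$, and none except $S$ is a top cube. This proves \eqref{e:undamped}.

\medskip\noindent\textbf{Step 4: hypotheses (b) and (c).}
Let $y\in E$, $s\geq2\lambda t_j$ and $|y-x|+s\leq2t_j$. The pair $(y,s)$ is inner. If an atom $a$ shielded it, we would have $\lambda^2t_j\leq r_a\leq\lambda^3$ and $|x-x_a|\leq2t_j+r_a$. Then $x_a\in E_0$, and $\pi x_a\in Z_i$ for some $i$ with $t_i\geq r_a/\lambda^3\geq t_j/\lambda$. Since $|x-x_a|\leq t_i$, this gives $\tau(\pi x)\geq0.9t_i>2t_j$, a contradiction.

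So $(y,s)$ is unshielded. By \eqref{e:IH} and \eqref{e:undamped}, the pair $(x,2t_j)$ is $\lambda$-regular for $\mu$. Lemma \ref{l:gain} now gives (b). It also gives (c) when $x$ satisfies (S1). If $x=x_a$ satisfies (S2), then $n(a,\lambda t_j)\leq m$, and \eqref{e:undamped} yields
\[
\nu*\Phi_j(\pi x)\geq\Phi(0)t_j^{-d}\mu_{\lambda t_j}(\{x_a\})\geq\Phi(0)K\lambda^{3d}2^{-d-1}\geq2 .
\]
So (c) holds in this case as well.

\medskip
We may now apply Lemma \ref{l:plane}. Since $\nu(V)\lec1$ by \eqref{e:topmass}, comparison with \eqref{e:upper} gives $ch^{N-1}\leq Ch^N$. These constants depend only on $d$, and not on $h,\lambda,m,\kappa,K$. For small $h$ this is a contradiction.
\end{proof}

\subsection{Packing the top cubes}
For $S\in\Top$, put $t_S=c_0\ell(S)/(2L)$. The pair $(\zeta_S,t_S)$ is interior. Let $\Top'$ consist of the top cubes $S$ that contain some $x_a$ with $r_a\geq\lambda t_S$. A point lies in at most one cube of each generation, so a geometric series gives
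\[
\sum_{S\in\Top'}\ell(S)^d\lec\sum_ar_a^d .
\]

Now let $S\in\Top\setminus\Top'$ with $\ell(S)\geq\ell_0$. By \eqref{e:terminal}, no terminal atom shields $(\zeta_S,t_S)$. Any other shielding atom would satisfy $|x_a-\zeta_S|\leq(1+L)t_S<c_0\ell(S)$, and would put $S$ in $\Top'$. So Lemma \ref{l:lower} applies, and
\[
\ell(S)^d\lec\mu_{t_S}(S)\lec\sum_{a:\,x_a\in S}(1-\kappa)^{n(a,\ell(S))}r_a^d .
\]
Here we used that $n(a,\ell(S))-n(a,t_S)\lec1$. Every atom in this sum has $r_a<\ell(S)$. Hence, for fixed $a$, the integers $n(a,\ell(S))$ are distinct for distinct $S$. Summing over $S$ and using \eqref{e:total},
\[
\sum_{\substack{S\in\Top\\ \ell(S)\geq\ell_0}}\ell(S)^d\lec\frac1\kappa\sum_ar_a^d\lec\hd(R)+\Thin(R,\ve_0)+\ell_0^d .
\]
Letting $\ell_0\to0$ proves \eqref{e:packing}.

\subsection{Constructing a Lipschitz graph from a tree}
Let $S\in\Top$ be such that $V=V_S$ is defined. Let $\pi$ and $\pi^\perp$ be the orthogonal projections onto $V$ and $V^\perp$, and put
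\[
D(x)=\inf_{Q\in\Tree(S)}\big(\ell(Q)+|x-\zeta_Q|\big).
\]
Let $x,x'\in E\cap2B_S$ be distinct, and let $r=\max\{|x-x'|,D(x)\}$. Choose $Q\in\Tree(S)$ with $\ell(Q)+|x-\zeta_Q|\leq2r$. Let $Q'$ be the smallest cube of the tree that contains $Q$ and has $\ell(Q')\geq r$, or $Q'=S$ if there is none. Then $\ell(Q')\leq r/\rho$ and $x,x'\in5B_{Q'}$. Flatness gives $|\pi^\perp(x-x')|\leq2\theta r/\rho=r/10$, and therefore
\begin{equation}\label{e:cone0}
|\pi^\perp(x-x')|\leq\tfrac19\big(|\pi(x-x')|+D(x)\big).
\end{equation}
Since $D(\zeta_Q)\leq\ell(Q)$ for $Q\in\Tree(S)$, this implies
\[
|x-\zeta_Q|\leq\tfrac{10}9|\pi(x-\zeta_Q)|+\tfrac19\ell(Q)\quad\text{for }x\in E\cap2B_S .
\]
Taking for $x$ the center of another cube of the same size, which is at distance at least $\ell(Q)/5$, we get (c). We also get $D(x)\leq\frac{10}9\Delta(\pi x)$, so \eqref{e:cone0} gives
\begin{equation}\label{e:cone}
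|\pi^\perp(x-x')|\leq|\pi(x-x')|+\Delta(\pi x)\quad\text{for }x,x'\in E\cap2B_S .
\end{equation}

Let $Y$ be a maximal subset of $E\cap2B_S$ such that
\[
|\pi x-\pi x'|\geq\min\{\Delta(\pi x),\Delta(\pi x')\}\quad\text{for distinct }x,x'\in Y .
\]
By \eqref{e:cone}, $Y$ is the graph of a $2$-Lipschitz map on $\pi(Y)$. Kirszbraun's theorem extends it to a $2$-Lipschitz map $f:V\to V^\perp$. By maximality, for each $x\in E\cap2B_S$ there is $x'\in Y$ with $|\pi x-\pi x'|\leq\Delta(\pi x)$. Together with \eqref{e:cone}, this gives (a). Finally, (a) shows that for $y\in V$ and $Q\in\Tree(S)$,
\[
|y+f(y)-\zeta_Q|\leq3|y-\pi\zeta_Q|+4\ell(Q),
\]
and (b) follows. The Main Lemma is proved.

\section{A general estimate in terms of thin cubes}\label{s:general}

We will use Dorronsoro's theorem \cite{Dor85} in the following form. If $1\leq q<p(d)$ and $u\in W^{1,2}(\R^d)$, then
\begin{equation}\label{e:dor}
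\int_{\R^d}\int_0^\infty\inf_{a}\Big(\frac1{t^d}\int_{B(y,t)}\Big|\frac{u-a}t\Big|^q\Big)^{2/q}\frac{dt}t\,dy\lec_q\int_{\R^d}|\nabla u|^2\,dy,
\end{equation}
where $a$ runs over affine functions. Theorem \ref{t:main} follows by summing the next lemma over $S\in\Top$ and using \eqref{e:packing}. Constants in this section may depend on $d,A,p,C_0,\delta$.

\begin{lemma}\label{l:tree}
Let $S\in\Top$, and let $\mathscr B$ be the family of cubes $Q\in\Tree(S)$ with $d_{C_0B_Q}(E,P)\geq\delta$ for all $d$-planes $P$. Then
\[
\sum_{Q\in\Tree(S)}\beta_E^{d,p}(AB_Q)^2\ell(Q)^d+\sum_{Q\in\mathscr B}\ell(Q)^d\lec\ell(S)^d .
\]
\end{lemma}

\begin{proof}
The $\beta$-numbers are bounded, so we may assume that $\Tree(S)\neq\{S\}$. Let $V,\pi,f,\Delta$ be as in the Main Lemma, and put $A'=\max\{A,C_0\}$ and $q=\max\{p,2\}<p(d)$. By (c), only boundedly many cubes of the tree have $A'\ell(Q)>\ell(S)$, and we discard them. The remaining cubes satisfy $A'B_Q\subseteq2B_S$.

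For such a cube, let $U_Q=V\cap B(\pi\zeta_Q,2A'\ell(Q))$. Let $a_Q$ be the orthogonal projection of $f$, in $L^2(U_Q;V^\perp)$, onto the affine maps, and let $P_Q$ be its graph. Define
\[
g_Q=|f-a_Q|+4\Delta,\qquad\omega_Q=\frac1{\ell(Q)}\Big(\frac1{\ell(Q)^d}\int_{U_Q}g_Q^q\,dy\Big)^{1/q}.
\]
The function $g_Q$ is $C$-Lipschitz, and $g_Q\lec\ell(Q)$ on $U_Q$. We first prove that
\begin{equation}\label{e:omega}
\sum_Q\omega_Q^2\ell(Q)^d\lec\ell(S)^d .
\end{equation}

Consider the contribution of $f-a_Q$. All the balls $U_Q$ lie in $B(\pi\zeta_S,3\ell(S))$. After subtracting a constant from $f$ and multiplying by a cutoff equal to one on this ball, we may assume that $f$ is $C$-Lipschitz and supported in $B(\pi\zeta_S,4\ell(S))$. Let $f^k$ and $a_Q^k$ be the coordinates in an orthonormal basis of the closed span of the range of $f$. Since $q\geq2$, Minkowski's inequality gives
\[
\|f-a_Q\|_{L^q(U_Q)}^2\leq\sum_k\|f^k-a^k_Q\|_{L^q(U_Q)}^2\lec\sum_k\inf_a\|f^k-a\|_{L^q(U_Q)}^2 .
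\]
The last step uses that the projection onto scalar affine functions is bounded on $L^q(U_Q)$. By (c), the balls $U_Q$ of each generation have bounded overlap. So \eqref{e:dor} bounds the contribution to \eqref{e:omega} by
\[
C\sum_k\int|\nabla f^k|^2\,dy\lec\ell(S)^d ,
\]
because $\sum_k|\nabla f^k|^2\leq d\,\mathrm{Lip}(f)^2$ almost everywhere.

For the contribution of $\Delta$, put $\sigma=2+2d/q-d$, which is positive because $q<p(d)$. Choose disjoint balls $B(y_i,r_i)\subseteq2U_Q$, with $y_i\in U_Q$ and $r_i=\Delta(y_i)/10$, whose five-fold dilates cover $U_Q\cap\{\Delta>0\}$. As $\Delta$ is $1$-Lipschitz,
\[
\Big(\int_{U_Q}\Delta^q\Big)^{2/q}\lec\Big(\sum_ir_i^{q+d}\Big)^{2/q}\leq\sum_ir_i^{\sigma+d}\lec\int_{2U_Q}\Delta^\sigma .
\]
So the contribution to \eqref{e:omega} is at most $C\sum_Q\int_{2U_Q}(\Delta/\ell(Q))^\sigma\,dy$. On $2U_Q$ we have $\Delta\lec\ell(Q)$. For each $y$, the sum over $Q$ is therefore dominated by a bounded geometric series. This proves \eqref{e:omega}.

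It remains to compare our quantities with $\omega_Q$. By (a) and (b),
\begin{equation}\label{e:twosided}
\begin{aligned}
\dist(x,P_Q)&\leq g_Q(\pi x)&&\text{for }x\in E\cap A'B_Q,\\
\dist(z,E)&\leq g_Q(\pi z)&&\text{for }z\in P_Q\cap A'B_Q .
\end{aligned}
\end{equation}
For a small constant $c>0$ and every $y\in\frac12U_Q$, the ball $B_y=V\cap B(y,cg_Q(y))$ lies in $U_Q$, and $g_Q\geq g_Q(y)/2$ on it. Integrating $g_Q^q$ over $B_y$ gives $g_Q(y)\lec\omega_Q^{q/(q+d)}\ell(Q)$. By \eqref{e:twosided}, every remaining cube of $\mathscr B$ has $\omega_Q\gec1$, and \eqref{e:omega} bounds the sum over $\mathscr B$.

Next, for $s>0$, let $G_s=\{x\in E\cap AB_Q:\dist(x,P_Q)>s\}$. Choose disjoint balls $B_{y_i}$, with $y_i\in\pi(G_s)$, whose five-fold dilates cover $\pi(G_s)$. They are contained in $\{y\in U_Q:g_Q(y)>s/2\}$. By (a) and the inequality $\Delta\leq g_Q$, the part of $G_s$ lying above $5B_{y_i}$ has diameter at most $Cg_Q(y_i)$. Hence
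\[
\hdc(G_s)\lec\hd(\{y\in U_Q:g_Q(y)>s/2\}).
\]
Integrating in $s$ and using H\"older's inequality, we find that $\beta_E^{d,p}(AB_Q)\lec\omega_Q$. One more application of \eqref{e:omega} completes the proof.
\end{proof}

\section{Application: the BAUP}\label{s:BAUP}

\begin{proof}[Proof of Theorem \ref{t:baup}]
Suppose that $d_{C_0B_Q}(E,U)<\ve$ for some union $U$ of $d$-planes. Let $B(x,t)\subseteq\frac12B_Q$ with $x\in E$ and $t\geq\rho\ell(Q)/4$. There is a plane $x'+W\subseteq U$ with $|x-x'|<\ve C_0\ell(Q)$. For $w\in W$ with $|w|<t$, the point $x'+w$ lies in $U\cap C_0B_Q$. So
\[
\dist(x+w,E)\leq2\ve C_0\ell(Q)\leq\ve_0t/5 .
\]
By Lemma \ref{l:disc}, $Q$ is not $\ve_0$-thin. Therefore
\begin{equation}\label{e:chain}
\Thin(R,\ve_0)\leq\BAUP(R,C_0,\ve)\leq\BWGL(R,C_0,\ve).
\end{equation}
Theorem \ref{t:main} bounds both the last term and $\beta_{E,A,p}(R)$ by a multiple of $\hd(R)+\Thin(R,\ve_0)$. This proves the first assertion. The second follows from \eqref{e:chain} and Theorem \ref{t:ASH}.
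\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cor}]
For (1), choose a cube $R\subseteq B(x,r)$ with $\rho r/2\leq\ell(R)\leq r/2$. Then $\Thin(R,\ve_0)=0$, and Theorem \ref{t:main} gives $\ell(R)^d\leq\beta_{E,1,1}(R)\lec\hd(R)$.

For (2), Ahlfors regularity gives $\hd(R)\lec\ell(R)^d$. By Theorem \ref{t:main} and \eqref{e:chain}, the stated condition is then equivalent to having $\BWGL(R,C_0,\delta)\lec_{C_0,\delta}\ell(R)^d$ for all $C_0\geq1$, $\delta>0$ and $R$. This is equivalent to uniform rectifiability by \cite{DS93}.
\end{proof}

\section{Applications: the LS and the WLD}\label{s:LS}

\begin{proof}[Proof of Theorem \ref{t:LS}]
Let $Q\subseteq R$ be a cube that is not counted in $\LS(R,\ve)$, and normalize so that $B_Q=B(0,1)$. The standing hypothesis of Lemma \ref{l:sym} holds with $\xi=\ve$. The part of $B(0,s)$ within $\eta s$ of a $(d-1)$-dimensional subspace has content at most $C\eta s^d$. So lower regularity gives the hypothesis of Lemma \ref{l:sym}(2), with $\eta$ depending only on $c$ and $d$. Let $W$ be the resulting subspace.

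If $B(x,t)\subseteq\frac12B_Q$ is centered on $E$ and $t\geq\rho/4$, then for $w\in W\cap B(0,t)$ and $\ve$ small,
\[
\dist(x+w,E)\leq C(c,d)\sqrt\ve\leq\ve_0t/5 .
\]
By Lemma \ref{l:disc}, $Q$ is not $\ve_0$-thin. Thus $\Thin(R,\ve_0)\leq\LS(R,\ve)$, and Theorem \ref{t:main} gives one inequality.

Conversely, suppose that $d_{4B_Q}(E,P)<\ve/16$ for a $d$-plane $P$. Let $y,z\in E\cap B_Q$, and let $y',z'$ be their projections onto $P$. Then $2y'-z'\in P\cap4B_Q$, and so $\dist(2y-z,E)<\ve\ell(Q)$. Hence $\LS(R,\ve)\leq\BWGL(R,4,\ve/16)$, and Theorem \ref{t:ASH} gives the other inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:WLD}]
Let $Q$ be $\ve_0$-thin, and let $B(y,t)\subseteq\frac12B_Q$ be an $\ve_0$-thin ball with $t\geq\rho\ell(Q)/4$. We may take the sets $U_i$ of Definition \ref{d:thin} inside this ball. Then $(1+\ve_0/2)\diam U_i\leq\diam U_i+\ve_0t$. With $t'=t/(1+\ve_0/4)$, we obtain
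\[
\hdc(E\cap\overline B(y,t'))\leq\frac{(2t)^d}{(1+\ve_0/2)^d}\leq(2t')^d-c\,\ell(Q)^d ,
\]
where $c>0$ depends only on $d$. So $\Thin(R,\ve_0)\leq\WLD(R,C_0,\ve)$ whenever $\ve<c(2C_0)^{-d}$, and Theorem \ref{t:main} applies.
\end{proof}

\end{document}
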